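\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\DeclareMathOperator{\sgn}{sgn}

\title{A Critical Mass for Nonlocal Adhesion Models on Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hillen and Buttensch\"on proved global existence for the non-local adhesion model of Armstrong, Painter and Sherratt on an interval, for adhesion functions $H$ of at most linear growth. We show that $H(u)=o(u^2)$ suffices for global existence and uniform boundedness under no-flux, adhesive and repulsive boundary conditions, and that this growth condition is optimal. For $H(u)\sim hu^2$ and a non-increasing kernel $\omega$ we find the critical mass $m_*=\pi\sqrt{D/(2\alpha h\,\omega(0+))}$. Above $m_*$, concentrated populations blow up in finite time. Below $m_*$, all solutions are bounded for the naive sampling domain with arbitrary wall adhesion or repulsion. For the no-flux sampling domain they are bounded below $0.987\,m_*$.
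\end{abstract}

\section{Introduction}

Cells in a tissue pull on each other through adhesion molecules, and these forces drive aggregation and cell sorting. Armstrong, Painter and Sherratt \cite{APS} described them at the population level by a non-local drift. For a cell density $u(x,t)$ on $[0,L]$ the model is
\begin{equation}\label{model}
\left\{\begin{aligned}
u_t&=Du_{xx}-\alpha\,(u\,\K[u])_x, && 0<x<L,\\
Du_x&=\alpha\, u\,\K[u], && x=0,L,\\
u(x,0)&=u_0(x),
\end{aligned}\right.
\end{equation}
with
\begin{equation}\label{K}
\K[u](x)=\int_{E(x)}H(u(x+r))\,\Omega(r)\dd r+a(x),\qquad \Omega(r)=\sgn(r)\,\omega(|r|).
\end{equation}
Here $D>0$ is the diffusion coefficient and $\alpha>0$ the adhesion strength. The function $H$ gives the force exerted by cells of density $u$, and $\omega$ weights it by distance. The set $E(x)$ is the region sampled by a cell at $x$, and $a$ is the force exerted by the walls.

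On the whole space, existence theories for adhesion models were given in \cite{DGVW,HPW}. Hillen and Buttensch\"on \cite{HB} formulated boundary conditions on an interval. They proved global existence, with a bound that grows in time, when $H$ grows at most linearly and the diffusive and adhesive fluxes vanish separately at the boundary. The non-local Robin condition in \eqref{model}, which they left open, was later treated by Eckardt, Painter, Surulescu and Zhigun \cite{EPSZ} and by Ahn, Chae and Lee \cite{ACL}. The latter obtained uniformly bounded strong solutions for two populations with logistic kinetics and linear adhesion in dimension $n\ge2$. Steady states are studied in \cite{BH}.

If $H$ grows linearly, as in \cite{HB,ACL}, then the total mass bounds the drift. This mechanism is lost when the force is superlinear, as it would be for cooperative binding. We know of no earlier global existence or blow-up theorem for \eqref{model} in that case. In this paper we determine how much growth the model tolerates. Solutions of any mass are bounded if $H(u)=o(u^2)$. If $H(u)\sim hu^2$, the outcome is governed by the mass $m=\int_0^Lu_0\dd x$ and the number
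\begin{equation}\label{mstar}
m_*=\pi\sqrt{\frac{D}{2\alpha h\omega_0}},\qquad \omega_0=\omega(0+).
\end{equation}
Table~\ref{tab} lists the results.

The closest analogue is chemotaxis with nonlinear signal production $u^\kappa$. There Winkler \cite{W} proved boundedness for $\kappa<2/n$ and blow-up for $\kappa>2/n$, which suggests the exponent $2$ in one dimension. His statements do not include the critical exponent. For a range of critical one-dimensional quasilinear chemotaxis systems, Cao and Fuest \cite{CF} recently showed that there is no critical mass at all.

Our proofs use the accumulated mass as a variable, an idea that goes back to \cite{JL} and, in one dimension, to \cite{CL}. We combine it with Kaplan's eigenfunction method \cite{Ka}. The passage from H\"older continuity of the accumulated mass to boundedness also appears in \cite{CF}. The main new step is a scale-invariant bound on the time integral of the drift, valid for all subcritical masses (Lemma~\ref{L:drift}). It needs no variational structure, and it includes the non-local boundary condition.

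\subsection{Outline}
Section~\ref{S:bc} recalls the boundary conditions and explains the value of $m_*$. Section~\ref{S:local} contains local existence and two identities used throughout. In Section~\ref{S:global} we prove global existence, first for general sampling domains (Theorem~\ref{T:general}) and then up to the critical mass (Theorem~\ref{T:critical}). Blow-up above $m_*$ is shown in Section~\ref{S:blowup} (Theorem~\ref{T:blowup}). Section~\ref{S:concl} lists what remains open.

\section{Boundary conditions and non-local operators}\label{S:bc}

Fix a sensing radius $0<R<L/2$. The following class contains the non-periodic sampling domains of \cite{HB}.

\begin{definition}
A sampling domain $E(x)=[f_1(x),f_2(x)]\subset[-R,R]$ is \emph{suitable} if $f_1,f_2$ are Lipschitz continuous, $x+E(x)\subset[0,L]$ for all $x\in[0,L]$, and $E(x)=[-R,R]$ for $x\in[R,L-R]$.
\end{definition}

For $x,y\in[0,L]$ let $k(x,y)=\Omega(y-x)$ if $y-x\in E(x)$, and $k(x,y)=0$ otherwise. Integrals without limits are over $[0,L]$. For $g\in L^1(0,L)$ we have
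\begin{equation}\label{dual}
\int \K[u]\,g\dd x=\int H(u(y))\,\Theta_g(y)\dd y+\int a\,g\dd x,\qquad \Theta_g(y):=\int k(x,y)g(x)\dd x .
\end{equation}

\subsection{Examples}
We keep the names used in \cite{HB}.

\begin{example}[naive]
Let $E_2(x)=[-R,R]\cap[-x,L-x]$, so that $k(x,y)=\Omega(y-x)$. The drift does not vanish at the walls, and the boundary condition is of non-local Robin type.
\end{example}

\begin{example}[no-flux]
Let $E_3(x)=[-R,R]\cap[R-2x,\,2L-R-2x]$. Then $k(x,y)=\Omega(y-x)$ for $R\le x+y\le 2L-R$, and $k=0$ elsewhere. If $a=0$, both $\K[u]$ and $u_x$ vanish at the walls. This is the independent case of \cite{HB}.
\end{example}

\begin{example}[adhesive or repulsive walls]
With $\Omega=0$ outside $[-R,R]$, let
\[
a(x)=\beta^0\int_{-\infty}^{-x}\Omega(r)\dd r+\beta^L\int_{L-x}^{\infty}\Omega(r)\dd r .
\]
Positive constants $\beta^0,\beta^L$ describe adhesive walls and negative ones repulsive walls. We only use that $a$ is Lipschitz continuous.
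\end{example}

\begin{table}[ht]\centering
\begin{tabular}{|l|c|c|}\hline
Sampling domain & All solutions bounded if & Some solutions blow up if\\ \hline\hline
naive, $E_2$ & $m<m_*$ & $m>m_*$\\ \hline
no-flux, $E_3$ & $m<c_*m_*$ & $m>m_*$\\ \hline
any suitable $E$ & $m<m_*/(2\sqrt\pi)$ & $m>m_*$\\ \hline
\end{tabular}
\caption{Results for $0\le H(u)\sim hu^2$, non-increasing $\omega$ and any Lipschitz wall force $a$. The constant is $c_*=\frac23+\frac2\pi(\sqrt5-\sqrt3)=0.9875\ldots$}\label{tab}
\end{table}

\subsection{The critical mass}
The following formal computation is motivation only. Let $D=\alpha=1$ and $\lambda_0^2=2h\omega_0$. Inside a narrow peak, $\K[u]_x\approx-\lambda_0^2u^2$. The resulting equation has the steady states $A\operatorname{sech}(\lambda_0Ax)$, all of mass $\pi/\lambda_0=m_*$. As a function $U$ of the accumulated mass $s\in[0,m]$, the density then obeys
\[
U_t=U^2(U_{ss}+\lambda_0^2U).
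\]
This equation is known from curve shortening \cite{GH}, and under Dirichlet conditions its blow-up is decided by the first eigenvalue $(\pi/m)^2$ \cite{FM}. The full model has no Dirichlet condition, and a peak may sit at a wall or feel other peaks. These are the effects we must control.

\section{Local Existence and Uniqueness}\label{S:local}

We write $|\cdot|_p$ for the $L^p$ norm and make the following assumptions.
\begin{itemize}
\item[\bf(A1)] $u_0\in C[0,L]$, $u_0\ge0$ and $m=\int u_0\dd x>0$.
\item[\bf(A2)] $E$ is suitable, $a$ is Lipschitz continuous, and $\omega\ge0$ is bounded, measurable and zero on $(R,\infty)$.
\item[\bf(A3)] $H:[0,\infty)\to\R$ is locally Lipschitz and $\bar h:=\limsup_{u\to\infty}|H(u)|/u^2<\infty$.
\end{itemize}
For the results on the critical mass we add
\begin{itemize}
\item[\bf(A4)] $\omega$ is non-increasing with $\omega_0>0$, $H\ge0$, and $H(u)/u^2\to h\in(0,\infty)$ as $u\to\infty$.
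\end{itemize}
Uniform, tent-shaped and truncated exponential kernels all satisfy (A4).

Replacing $t$ by $Dt$ and $(H,a)$ by $\frac\alpha D(H,a)$ gives $D=\alpha=1$. Theorems are stated in the original variables, while all lemmas and proofs use $D=\alpha=1$. Under (A4) we put $\lambda_0=\sqrt{2h\omega_0}$, so that $m_*=\pi/\lambda_0$. Positive constants $c,C$ may depend on the model and on $m$, but not on time and not otherwise on $u_0$.

By (A2) and (A3), the map $\K$ from non-negative continuous functions to $L^\infty(0,L)$ is Lipschitz on bounded sets. Moreover, for each $\kappa>|\omega|_\infty\bar h$ there is $c_0$ with
\begin{equation}\label{growth}
|\K[v]|_\infty\le c_0+\kappa\int v^2\dd x\qquad\text{for all }v\ge0 .
\end{equation}

\begin{definition}
A \emph{solution} of \eqref{model} on $[0,T]$ is a non-negative function $u\in C([0,L]\times[0,T])\cap L^2(0,T;H^1(0,L))$ with $u(\cdot,0)=u_0$ such that, in distributions on $(0,T)$,
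\begin{equation}\label{weak}
\ddt\int u\varphi\dd x=-\int J\varphi'\dd x\quad\text{for all }\varphi\in H^1(0,L),\qquad J:=Du_x-\alpha u\K[u].
\end{equation}
\end{definition}

We extend $u$ evenly and $\K[u]$ oddly to $2L$-periodic functions on $\R$. Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $Y(t)=|u(\cdot,t)|_\infty$.

\begin{theorem}\label{T:local}
Assume (A1)--(A3). Then \eqref{model} has a unique solution on a maximal interval $[0,\Tm)$. Its mass equals $m$ at all times. If $\Tm<\infty$, then $Y(t)\to\infty$ as $t\uparrow\Tm$.
\end{theorem}

\begin{proof}
For bounded $f$, the linear problem \eqref{weak} with $J=u_x-f$ has a unique solution in $L^2(0,T;H^1)$. Expansion in cosines shows that it is given by Duhamel's formula with the odd extension of $f$. Hence \eqref{weak} is equivalent to
\begin{equation}\label{mild}
u(t)=G_t*u_0-\int_0^t\partial_xG_{t-\tau}*(u\K[u])(\tau)\dd\tau .
\end{equation}
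Replace $\K[u]$ by $\K[u_+]$ for the moment. Since $\|\partial_xG_t\|_{L^1(\R)}=(\pi t)^{-1/2}$, the right-hand side is a contraction on a ball of $C([0,L]\times[0,T])$, for a time $T$ that depends only on an upper bound for $|u_0|_\infty$. This yields existence, uniqueness and the continuation criterion. Testing with $-u_-$ gives $\ddt|u_-|_2^2\le\frac12|\K[u_+]|_\infty^2|u_-|_2^2$, so $u\ge0$. The choice $\varphi=1$ shows that mass is conserved.
\end{proof}

The \emph{accumulated mass} $M(x,t)=\int_0^xu(y,t)\dd y$ increases from $0$ to $m$ on $[0,L]$. Testing \eqref{weak} with primitives that vanish at $L$, and reflecting, we get
\begin{equation}\label{Meq}
M_t=J=M_{xx}-\K[u]M_x\qquad\text{a.e. in }\R\times(0,\Tm).
\end{equation}

\begin{remark}
By \eqref{mild}, $u$ is H\"older continuous for $t>0$, and so is $\K[u]$ on $[0,L]$. Schauder theory for \eqref{Meq} with the boundary values $0$ and $m$ then shows that $M_t$ and $u_x$ are continuous up to the walls. Thus the boundary condition in \eqref{model} holds pointwise for $t>0$.
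\end{remark}

\begin{lemma}\label{L:id}
Let $\psi\in C^2[0,m]$, let $\zeta$ be Lipschitz on $[0,L]$, and let $V\in C^2[0,\infty)$. Put $P(u)=uV'(u)-V(u)$ and $Q(u)=\int_0^uP$. Then the integrals on the left below are absolutely continuous in time, and
\begin{align}
\ddt\int\zeta\psi(M)\dd x&=\bigl[\zeta\psi'(M)u\bigr]_0^L-\int\Bigl(\zeta'\psi'(M)u+\zeta\psi''(M)u^2+\zeta\psi'(M)u\K[u]\Bigr)\dd x,\label{id1}\\
\ddt\int\psi(M)V(u)\dd x&=-\bigl[\psi'(M)Q(u)\bigr]_0^L+\int\psi''(M)\,uQ(u)\dd x\notag\\
&\qquad-\int\psi(M)V''(u)u_x^2\dd x+\int\K[u]\,\bigl(\psi(M)P(u)\bigr)_x\dd x .\label{id2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{id1}, insert $M_t=u_x-u\K[u]$ and integrate the first term by parts. For \eqref{id2}, mollify $u$, $M$ and $J$ in time. The mollified functions satisfy $M_t=J$, $u_t=J_x$ and $J\in H_0^1(0,L)$, hence
\[
\ddt\int\psi(M)V(u)\dd x=-\int J\,\bigl(\psi'(M)P(u)+\psi(M)V''(u)u_x\bigr)\dd x .
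\]
The time-integrated form passes to the limit, since $u$ and $M$ converge uniformly and $u_x$ and $J$ converge in $L^2$. Now insert $J=u_x-u\K[u]$, use $uV''=P'$, and integrate $\psi'(M)Q(u)_x$ by parts.
\end{proof}

\section{Global Existence}\label{S:global}

Our aim is the estimate
\begin{equation}\label{bound}
\Tm=\infty,\qquad |u(\cdot,t)|_\infty\le C\bigl(1+\min\{|u_0|_\infty,\,t^{-1/2}\}\bigr)\quad\text{for all }t>0 .
\end{equation}
For $t\ge1$ this bound depends on the initial condition only through its mass.

\subsection{General sampling domains}
Let $w(t)=\min\{1,\sqrt t\}$.

\begin{lemma}\label{L:crit}
Assume (A1)--(A3) and let $c_0,\kappa$ be as in \eqref{growth}. Suppose that $b,\ep_0>0$ satisfy $8\kappa mb<\sqrt\pi$ and
\begin{equation}\label{hyp}
\rho\,|G_{\rho^2}*u(t)|_\infty\le b\qquad\text{whenever } t<\Tm\text{ and }0<\rho\le\ep_0w(t).
\end{equation}
Then \eqref{bound} holds with $C=C(c_0,\kappa,m,b,\ep_0)$.
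\end{lemma}

\begin{proof}
We have $|\K[u]|_\infty\le c_0+\kappa mY$. Starting \eqref{mild} at time $t-\rho^2\ge0$ gives
\begin{equation}\label{Yest}
Y(t)\le|G_{\rho^2}*u(t-\rho^2)|_\infty+\frac{2\rho}{\sqrt\pi}\sup_{[t-\rho^2,t]}Y\,(c_0+\kappa mY).
\end{equation}
Fix $0<T<\Tm$ and let $Z=\max_{[0,T]}wY=w(t_0)Y(t_0)$. Suppose $Z>2b$ and put
\[
\rho=\frac{2b}{Y(t_0)}=\frac{2b\,w(t_0)}{Z},\qquad q=\Bigl(1-\frac{4b^2}{Z^2}\Bigr)^{-1/2}.
\]
Then $\rho^2<t_0$. On $[t_0-\rho^2,t_0]$ we have $w^2\ge w(t_0)^2-\rho^2=w(t_0)^2/q^2$, and therefore $Y\le qY(t_0)$. If $Z\ge2bq/\ep_0$, then \eqref{hyp} applies at time $t_0-\rho^2$. We divide \eqref{Yest} at $t=t_0$ by $Y(t_0)\ge Z$ and find
\[
1\le\frac12+\frac{4bq}{\sqrt\pi}\Bigl(\frac{c_0}{Z}+\kappa mq\Bigr).
\]
As $Z\to\infty$ the right-hand side tends to $\frac12+4\kappa mb/\sqrt\pi<1$. Hence $Z\le C$, independently of $T$. This gives $\Tm=\infty$ and $Y(t)\le C(1+t^{-1/2})$.

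Finally let $Y_1=1+Y(0)$. By \eqref{Yest} with $\rho^2=t$, we have $Y(t)\le Y(0)+C\sqrt t\,Y_1^2$ as long as $Y\le2Y_1$. So $Y\le2Y_1$ for $t\le cY_1^{-2}$. For later times the previous bound gives $Y\le CY_1$.
\end{proof}

\begin{theorem}\label{T:general}
Assume (A1)--(A3) and
\[
8\alpha\,|\omega|_\infty\bar h\,m^2<\pi D .
\]
Then the solution of \eqref{model} is global and satisfies \eqref{bound}. In particular, this holds for every mass if $H(u)=o(u^2)$ as $u\to\infty$.
\end{theorem}

\begin{proof}
Choose $\kappa$ in \eqref{growth} with $8\kappa m^2<\pi$. Since $G_t$ is unimodal, $\sum_{j\in\mathbb Z}G_t(z+2jL)\le G_t(0)+\frac1{2L}$ for all $z$. One period of $u$ has mass $2m$, so
\[
\rho\,|G_{\rho^2}*u(t)|_\infty\le\frac m{\sqrt\pi}+\frac{m\rho}L .
\]
Lemma~\ref{L:crit} applies with $b$ slightly larger than $m/\sqrt\pi$ and $\ep_0$ small.
\end{proof}

\begin{remark}
Theorems~\ref{T:local} and~\ref{T:general} use only \eqref{growth} and the local Lipschitz continuity of $\K$. They therefore cover the general operators $\int F(u(x+r),x,r)\Omega(r)\dd r$ of \cite{HB}, for which $\kappa$ can be taken arbitrarily small. Neither $\K[u]=0$ at the walls nor a bound on $\K[u]_x$ is required.
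\end{remark}

\begin{remark}
The same argument works on a smooth bounded domain in $\R^n$, with \eqref{growth} replaced by $|\K[v]|_\infty\le c_0+\kappa\int v^{1+1/n}$. In place of $G_t$ one uses the Neumann heat kernel $p_t$ and its standard bounds $p_t\le C_1\max\{1,t^{-n/2}\}$ and $\int|\nabla_yp_t(x,y)|\dd y\le C_1t^{-1/2}$. Take $Z=\max w^nY$ and $\rho=\theta Y(t_0)^{-1/n}$, where $\theta^n=2C_1m$. The analogue of \eqref{Yest} gives $1\le\frac12+2C_1\theta\kappa m+o(1)$ as $Z\to\infty$. Thus solutions are global and bounded if $\kappa m^{1+1/n}$ is small. For bounded kernels this includes every mass when $H(u)=o(u^{1+1/n})$.
\end{remark}

\subsection{Boundedness up to the critical mass}
For a compact interval $I\subset[0,\Tm)$ we write
\[
N(I)=\int_I\int u^2\dd x\dd t<\infty .
\]
We first show that a subcritical population cannot form a lasting peak at a wall.

\begin{lemma}\label{L:trace}
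Assume (A1)--(A4), $m<m_*$, and $E=E_2$ or $E=E_3$. For each $\ep>0$ there are $\rho_\ep,C_\ep>0$ such that, whenever $I$ has length $\rho^2$ with $\rho\le\rho_\ep$,
\[
\int_I\bigl(u(0,t)+u(L,t)\bigr)\dd t\le C_\ep\rho+\ep N(I).
\]
\end{lemma}

\begin{proof}
The reflection $x\mapsto L-x$ preserves the assumptions, so it suffices to treat $u(0,t)$. Let $\rho<\min\{1,R/2\}$ and $\zeta(x)=(1-x/\rho)_+$.

\emph{Case $E=E_3$.} For $x\le R/2$ we have $E_3(x)\subset[0,R]$, so $\K[u](x)\ge-|a|_\infty$. Identity \eqref{id1} with $\psi(s)=-s$ gives
\[
-\ddt\int\zeta M\dd x\ge u(0,t)-\frac m\rho-m|a|_\infty .
\]
Since $0\le\int\zeta M\dd x\le m\rho$, integration over $I$ proves the claim.

\emph{Case $E=E_2$.} Let $\psi(s)=-\sin(\lambda_0(s-m/2))$. Because $\lambda_0m<\pi$, we have $\psi'<0$ on $[0,m]$. Also $\psi(0)+\psi(m)=0$ and $\psi''=-\lambda_0^2\psi$. The function $g=-\zeta\,\psi(M)_x$ is non-negative, is supported in $[0,\rho]$, and has integral at most $2$. By \eqref{id1} and \eqref{dual},
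\begin{equation}\label{tr1}
\ddt\int\zeta\psi(M)\dd x\ge|\psi'(0)|\,u(0,t)-\frac C\rho+\lambda_0^2\int\zeta\psi(M)u^2\dd x+\int H(u)\Theta_g\dd y .
\end{equation}
We claim that for all $y$
\begin{equation}\label{tr2}
\Theta_g(y)\ge-2\omega_0\zeta(y)\psi(M(y))-2\bigl(\omega_0-\omega(\rho)\bigr).
\end{equation}
For $y\ge\rho$ this holds since $\Theta_g(y)\ge0$ and $\zeta(y)=0$. For $y<\rho$, replacing $\Omega(y-x)$ by $\omega_0\sgn(y-x)$ changes $\Theta_g(y)$ by at most $2(\omega_0-\omega(\rho))$. As $\zeta$ is non-increasing,
\[
\int_0^yg\dd x\ge\zeta(y)\bigl(\psi(0)-\psi(M(y))\bigr),\qquad \int_y^Lg\dd x\le\zeta(y)\bigl(\psi(M(y))-\psi(m)\bigr).
\]
Subtracting these inequalities proves \eqref{tr2}.

Since $H\ge0$, the last two terms of \eqref{tr1} have a sum of at least
\[
-\int\bigl|\lambda_0^2u^2-2\omega_0H(u)\bigr|\dd x-2\bigl(\omega_0-\omega(\rho)\bigr)\int H(u)\dd x .
\]
Given $\ep'>0$, assumption (A4) shows that this is at least $-\ep'\int u^2\dd x-C_{\ep'}$ for all small $\rho$. We integrate \eqref{tr1} over $I$, use $|\int\zeta\psi(M)\dd x|\le\rho$, and take $\ep'=\ep|\psi'(0)|/2$.
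\end{proof}

The next lemma is the central estimate. Recall that $c_*=\frac23+\frac2\pi(\sqrt5-\sqrt3)<1$.

\begin{lemma}\label{L:drift}
Assume (A1)--(A4). Let either $E=E_2$ and $m<m_*$, or $E=E_3$ and $m<c_*m_*$. Then there are $B>0$ and $0<\rho_0\le\min\{1,L\}$, depending only on the model and on $m$, such that
\begin{equation}\label{morrey}
\int_I|\K[u]|_\infty\dd t\le B\rho\qquad\text{whenever $I$ has length $\rho^2$ with $\rho\le\rho_0$.}
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: A weight in the mass variable.} For $0<\vartheta<1$ let $\Phi$ be the even $C^2$ solution of
\[
-\Phi''=\max\{\Phi,\vartheta\},\qquad\Phi(0)=1 .
\]
It equals $\cos z$ for $|z|\le\arccos\vartheta$ and continues as a parabola. Its first positive zero is
\[
z_\vartheta=\arccos\vartheta+\frac{\sqrt{1+\vartheta^2}-\sqrt{1-\vartheta^2}}{\vartheta}.
\]
We have $z_\vartheta\to\pi/2$ as $\vartheta\to0$, and $z_{1/2}=c_*\pi/2$. For $E_2$ choose $\vartheta$ so small that $2z_\vartheta>\lambda_0m$. For $E_3$ choose $\vartheta=1/2$, for which the same inequality holds by assumption. Put $\lambda=2z_\vartheta/m>\lambda_0$ and $\phi(s)=\Phi(\lambda(s-m/2))$. Then
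\begin{equation}\label{phi}
0\le\phi\le1,\qquad\phi(0)=\phi(m)=0,\qquad-\phi''=\lambda^2\max\{\phi,\vartheta\}\quad\text{on }[0,m].
\end{equation}

\textbf{Step 2: The non-local term.} We show that if $\eta\in H_0^1(0,L)$ and $0\le\eta\le\phi(M)$, then
\begin{equation}\label{theta}
\Theta_{\eta'}(y)\le2\omega_0\max\{\phi(M(y)),\vartheta\}\qquad\text{for a.e. }y .
\end{equation}
Fix $y$. Since $\omega$ is non-increasing, the function $x\mapsto k(x,y)$ is non-decreasing on either side of a single point $x_y$, where it jumps down by some $j_y\ge0$. Integration by parts gives $\Theta_{\eta'}(y)\le j_y\eta(x_y)$. There are three cases.
\begin{itemize}
\item If $E=E_2$, or if $E=E_3$ and $R/2<y<L-R/2$, then $x_y=y$ and $j_y=2\omega_0$.
\item If $E=E_3$ and $y<R/2$, then $k(x,y)=0$ for $x<R-y$ and $k(x,y)=-\omega(x-y)$ for $x>R-y$. So $x_y=R-y$ and $j_y\le\omega_0$.
\item If $E=E_3$ and $y>L-R/2$, then symmetrically $x_y=2L-R-y$ and $j_y\le\omega_0$.
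\end{itemize}
In the first case $j_y\eta(x_y)\le2\omega_0\phi(M(y))$. In the other two, $j_y\eta(x_y)\le\omega_0=2\omega_0\vartheta$. This proves \eqref{theta}.

\textbf{Step 3: The estimate.} For $\rho\le1$ we use \eqref{id2} with $\psi=\phi$ and
\[
V(u)=\rho u\arctan(\rho u),\qquad P(u)=\frac{\rho^2u^2}{1+\rho^2u^2},\qquad Q(u)=u-\frac{\arctan(\rho u)}\rho .
\]
Here $V''\ge0$, $0\le P\le1$ and $u-\frac\pi{2\rho}\le Q\le u$. The functional $\mathcal E=\int\phi(M)V(u)\dd x$ satisfies $0\le\mathcal E\le\pi m\rho/2$. For a.e.\ $t$, Step 2 applies to $\eta=\phi(M)P(u)$, and $\int a\eta'\dd x=-\int a'\eta\dd x\le C$. With \eqref{dual}, \eqref{phi} and $H\ge0$ we obtain
\[
\ddt\mathcal E\le C\bigl(u(0,t)+u(L,t)\bigr)+\frac C\rho+\int\max\{\phi(M),\vartheta\}\bigl(2\omega_0H(u)-\lambda^2u^2\bigr)\dd x .
\]
As $\lambda>\lambda_0$, the last integral is at most $C-c\int u^2\dd x$. Integration over $I$ gives
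\[
N(I)\le C\rho+C\int_I\bigl(u(0,t)+u(L,t)\bigr)\dd t .
\]
Lemma~\ref{L:trace} with a small fixed $\ep$ now yields $N(I)\le C\rho$ for small $\rho$. Together with \eqref{growth} this proves \eqref{morrey}.
\end{proof}

Estimate \eqref{morrey} says that in time $\rho^2$ adhesion moves a cell by at most a fixed multiple of the diffusion length $\rho$. A decay-of-oscillation argument shows that this prevents concentration. Let
\[
\mu(\rho,t)=\sup_{x\in\R}\int_{x-\rho}^{x+\rho}u(y,t)\dd y .
\]

\begin{lemma}\label{L:holder}
Assume (A1)--(A3) and \eqref{morrey}, with $\rho_0\le\min\{1,L\}$. There are $\gamma,C>0$, depending only on $B$ and $m$, such that
\[
\mu(\rho,t)\le C\Bigl(\frac{\rho}{\rho_0w(t)}\Bigr)^\gamma\qquad\text{for } t<\Tm\text{ and }0<\rho\le\rho_0w(t).
\]
\end{lemma}

\begin{proof}
Let $\rho\le\rho_0$ and $t_1=t-\rho^2\ge0$, and put $\xi(\tau)=\int_{t_1}^\tau|\K[u]|_\infty$. By \eqref{Meq} and $M_x\ge0$, the function $M(x-\xi(\tau),\tau)$ is a subsolution of the heat equation on $\R$, and $M(x+\xi(\tau),\tau)$ is a supersolution. Both grow at most linearly in $x$. Since $\xi(t)\le B\rho$, it follows that
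\[
\bigl(G_{\rho^2}*M(t_1)\bigr)(x-B\rho)\le M(x,t)\le\bigl(G_{\rho^2}*M(t_1)\bigr)(x+B\rho).
\]
Using the upper bound at $x+\rho$ and the lower bound at $x-\rho$, we get
\[
\int_{x-\rho}^{x+\rho}u(y,t)\dd y\le\int_\R\chi\Bigl(\frac{y-x}\rho\Bigr)u(y,t_1)\dd y,\qquad\chi=G_1*\mathbf 1_{[-B-1,B+1]} .
\]
The function $\chi$ is even, decreases on $(0,\infty)$, has Gaussian tails, and satisfies $\chi(0)<1$. Hence we can fix $A\ge2$ with
\[
\theta:=\chi(0)+2\sum_{j\ge1}\chi\bigl((2j-1)A\bigr)<1 .
\]
Splitting $\R$ into intervals of length $2A\rho$, one of them centred at $x$, gives
\[
\mu(\rho,t)\le\theta\,\mu(A\rho,t-\rho^2).
\]
Let $n$ be the largest integer with $A^n\rho\le\rho_0w(t)$. The last inequality can be iterated $n$ times, because $\sum_{j<n}A^{2j}\rho^2\le A^{2n}\rho^2\le t$. For radii up to $L$ we have $\mu\le2m$. Therefore $\mu(\rho,t)\le2m\theta^n$, which is the claim with $\gamma=-\ln\theta/\ln A$.
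\end{proof}

\begin{theorem}\label{T:critical}
Assume (A1)--(A4), and let $m_*$ be given by \eqref{mstar}. The solution of \eqref{model} is global and satisfies \eqref{bound} in each of the following cases:
\begin{enumerate}
\item[(i)] $E=E_2$ and $m<m_*$;
\item[(ii)] $E=E_3$ and $m<c_*m_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Splitting $\R$ into intervals of length $2\rho$ shows that $\rho|G_{\rho^2}*u(t)|_\infty\le C\mu(\rho,t)$. By Lemmas~\ref{L:drift} and~\ref{L:holder}, this is at most $C(\ep_0/\rho_0)^\gamma$ whenever $\rho\le\ep_0w(t)$ and $\ep_0\le\rho_0$. So \eqref{hyp} holds with $b$ as small as we like, and Lemma~\ref{L:crit} applies.
\end{proof}

\section{Finite-Time Blow-up}\label{S:blowup}

We now show that concentrated data of any mass above $m_*$ blow up. No symmetry of the data is needed, and the walls play no role.

\begin{theorem}\label{T:blowup}
Assume (A1)--(A4), let $m>m_*$, and fix $x_0\in(R,L-R)$. There are $\ell_0,C>0$, depending only on the model, $m$ and $x_0$, such that
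\[
\ell:=\int|x-x_0|\,u_0(x)\dd x\le\ell_0
\]
implies $\Tm\le C\ell^2$. In particular, $|u(\cdot,t)|_\infty\to\infty$ in finite time.
\end{theorem}

\begin{proof}
Let
\[
W(t)=\int|x-x_0|\,u\dd x,\qquad N(t)=N([0,t]),\qquad d(t)=\ell+\sqrt t+N(t).
\]
The function $d$ is continuous and increasing. We consider times $0<t<\Tm$ with $d=d(t)\le1$. Then $t\le d^2$, and \eqref{growth} gives $\int_0^t|\K[u]|_\infty\dd\tau\le Cd$. We also note that
\begin{equation}\label{WM}
\int\min\{M,m-M\}\dd x\le\int_0^{x_0}M\dd x+\int_{x_0}^L(m-M)\dd x=W .
\end{equation}
The constants $c,C,C_1$ below do not depend on the parameter $\sigma$.

\textbf{Step 1: The first moment.} Keep $t$ fixed and use $\varphi(x)=((x-x_0)^2+t)^{1/2}$ in \eqref{weak}. For $\tau\le t$,
\[
\frac{\mathrm d}{\mathrm d\tau}\int\varphi u\dd x+\bigl[\varphi'u\bigr]_0^L=\int\varphi''u\dd x+\int\varphi'u\K[u]\dd x\le\frac m{\sqrt t}+m|\K[u]|_\infty .
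\]
We have $|x-x_0|\le\varphi\le|x-x_0|+\sqrt t$, $\varphi'(L)\ge c$ and $\varphi'(0)\le-c$. Hence
\begin{equation}\label{b1}
\sup_{[0,t]}W+\int_0^t\bigl(u(0,\tau)+u(L,\tau)\bigr)\dd\tau\le Cd .
\end{equation}
At least half of the mass lies within distance $2W/m$ of $x_0$. By the Cauchy--Schwarz inequality, $\int u^2\dd x\ge m^3/(16W)$. With \eqref{b1} this gives
\begin{equation}\label{b2}
t\le C\,N(t)\,d .
\end{equation}

\textbf{Step 2: The tails.} For $0<\sigma<m/4$ let
\[
S_\sigma(\tau)=\bigl\{x\in[0,L]:\min\{M,m-M\}(x,\tau)\le\sigma\bigr\},\qquad N_\sigma(t)=\int_0^t\int_{S_\sigma(\tau)}u^2\dd x\dd\tau .
\]
Choose $\psi\in C^2[0,m]$, symmetric about $m/2$, with $\psi(0)=0$ and $0\le-\psi''\le1$, such that $-\psi''=1$ on $[0,\sigma]$ and $\psi''=0$ on $[2\sigma,m-2\sigma]$. Then $|\psi'|\le2\sigma$ and $0\le\psi(s)\le2\sigma\min\{s,m-s\}$. Identity \eqref{id1} with $\zeta=1$, together with \eqref{WM} and \eqref{b1}, yields
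\begin{equation}\label{b3}
N_\sigma(t)\le2\sigma\Bigl(W(t)+\int_0^t\bigl(u(0,\tau)+u(L,\tau)+m|\K[u]|_\infty\bigr)\dd\tau\Bigr)\le C\sigma d .
\end{equation}

\textbf{Step 3: The core.} Let $\sqrt\sigma<\min\{1,m/4\}$. Choose $\delta>0$ such that $X=[x_0-\delta,x_0+\delta]\subset[R,L-R]$ and
\[
|k(x,y)-\omega_0\sgn(y-x)|\le\sigma\qquad\text{for }x,y\in X .
\]
By \eqref{b1} there is $d_\sigma\in(0,\sigma]$ such that $d(t)\le d_\sigma$ implies $W\le\sigma\delta$ on $[0,t]$. Assume $d(t)\le d_\sigma$. Then the mass outside $X$ is at most $\sigma$, so $[0,L]\setminus X\subset S_\sigma(\tau)$ for $\tau\le t$.

Let $\phi(s)=\sin(\pi s/m)$ and $g=\phi(M)_x=\phi'(M)u$. Since $\phi(0)=\phi(m)=0$, we have $\int\sgn(y-x)g(x)\dd x=2\phi(M(y))$. Moreover $|g|\le\pi u/m$. Therefore
\[
\bigl|\Theta_g(y)-2\omega_0\phi(M(y))\bigr|\le\begin{cases}C\sigma,&y\in X,\\ C,&y\notin X.\end{cases}
\]
In \eqref{id1} with $\zeta=1$ and $\psi=\phi$ the boundary term is non-positive. Using \eqref{dual} and $H(u)\le C(1+u^2)$ we get
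\[
\frac{\mathrm d}{\mathrm d\tau}\int\phi(M)\dd x\le\int\phi(M)\Bigl(\frac{\pi^2}{m^2}u^2-2\omega_0H(u)\Bigr)\dd x+C\sigma\int u^2\dd x+C\int_{S_\sigma}u^2\dd x+C .
\]
Because $\pi/m<\lambda_0$, the first integral on the right is at most $C-c\int\phi(M)u^2\dd x$. The quantity $\int\phi(M)\dd x$ is non-negative, and by \eqref{WM} it is initially at most $C\ell$. We integrate over $[0,t]$ and use \eqref{b3}, $N(t)\le d$ and $t\le d^2\le\sigma d$ to find
\[
\int_0^t\int\phi(M)u^2\dd x\dd\tau\le C(\ell+\sigma d).
\]
Outside $S_{\sqrt\sigma}$ we have $\phi(M)\ge2\sqrt\sigma/m$. Applying \eqref{b3} with $\sqrt\sigma$ in place of $\sigma$ gives
\begin{equation}\label{b4}
N(t)\le N_{\sqrt\sigma}(t)+\frac C{\sqrt\sigma}(\ell+\sigma d)\le C\Bigl(\sqrt\sigma\,d+\frac\ell{\sqrt\sigma}\Bigr).
\end{equation}

\textbf{Step 4: Conclusion.} By \eqref{b2}, $\sqrt t\le d/2+CN(t)$, and so $d\le2\ell+CN(t)$. With \eqref{b4} we obtain
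\[
d\le C_1\Bigl(\sqrt\sigma\,d+\frac\ell{\sqrt\sigma}\Bigr),\qquad C_1\ge1 .
\]
Now fix $\sigma$ with $C_1\sqrt\sigma\le1/2$, and put $C_*=2C_1/\sqrt\sigma$. We have shown that $d(t)\le d_\sigma$ implies $d(t)\le C_*\ell$. Let $\ell_0=d_\sigma/(2C_*)$. Then $d(0)=\ell<d_\sigma$, and by continuity $d$ never reaches $d_\sigma$. Hence $\sqrt t\le d(t)\le C_*\ell$ for all $t<\Tm$. This proves $\Tm\le C_*^2\ell^2$, and Theorem~\ref{T:local} shows that the density becomes unbounded.
\end{proof}

\section{Conclusions}\label{S:concl}

The linear growth condition in the global existence theorem of \cite{HB} can be relaxed to $H(u)=o(u^2)$. The resulting bounds are uniform in time and hold for dependent as well as independent boundary fluxes. By Theorem~\ref{T:blowup}, the condition cannot be relaxed further to $H(u)=O(u^2)$.

At quadratic growth, Theorems~\ref{T:critical}(i) and~\ref{T:blowup} identify $m_*$ as the exact threshold for the naive sampling domain. It depends on the kernel only through the contact value $\omega(0+)$, and not on the length of the domain or the wall force. In particular, an adhesive wall of any strength cannot cause a subcritical population to collapse.

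Three questions remain open. For the no-flux sampling domain we have located the threshold only to within $1.3\%$. The loss comes from the second and third cases in Step 2 of Lemma~\ref{L:drift}, where cells near a wall compress the cells at their mirror position. We have also not treated the borderline mass $m=m_*$. Finally, for superquadratic $H$ the results of \cite{W} suggest blow-up at every mass, but our estimate \eqref{b3} controls the tails only for quadratic growth.

\end{document}
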